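# Unconditional well-posedness of gKdV on a bounded background, down to $H^{1/2-1/p}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $H^s(\mathbb R)$ perturbations of a bounded background for $v_t+v_{xxx}+\partial_xf(v)=0$. If $f\in C^4$ has growth of order $p\ge4$, we prove unconditional local well-posedness down to $s=\frac12-\frac1p$, including this endpoint. Below it the nonlinearity need not be locally integrable. The result is new even for zero background and $f(v)=\pm v^p$. For $s>\frac12$ we need neither analyticity nor a growth condition. In all cases the solution map is Lipschitz on bounded sets.

## 1. Introduction

All functions are real-valued. Let $\Psi$ be a given bounded function on $[0,1]\times\mathbb R$, such as a kink or a periodic wave. Writing $v=\Psi+u$, the equation becomes
$$u_t+u_{xxx}+\partial_x\big(f(\Psi+u)-f(\Psi)\big)+R=0,\qquad u(0)=u_0,\tag{1.1}$$
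where $R=\Psi_t+\Psi_{xxx}+\partial_xf(\Psi)$.

A *solution* on $[0,T]$, $T\le1$, is a distributional solution $u\in L^\infty_tH^s$ with $f(\Psi+u)\in L^1_{\rm loc}([0,T]\times\mathbb R)$. It is weakly continuous in $H^s$, which gives meaning to $u(0)$. Uniqueness in this whole class is called *unconditional*.

### Previous results

Palacios [P] proved unconditional local well-posedness of (1.1), with a continuous solution map, when $s>\frac12$, $f$ is entire, and
$$\Psi_t\in L^\infty,\qquad \Psi\in L^\infty_tW^{s+1+,\infty},\qquad R\in L^\infty_tH^{s+}.\tag{1.2}$$
He observed that the term $\Psi u_x$ seems to obstruct a contraction argument.

For $\Psi=0$, Molinet and Tanaka [MT] obtained the same range $s>\frac12$, with $f$ entire, for a family of weaker dispersions as well. They remark that their method would reach $s=\frac12$ for polynomials.

Below $\frac12$, the unconditional results I know of for this equation concern the two integrable cases with $\Psi=0$. They are KdV for $s\ge0$ (Zhou [Z]) and mKdV for $s>\frac14$ (Kwon, Oh and Yoon [KOY], after [MPV]). For pure powers and $\Psi=0$, well-posedness below $\frac12$ with uniqueness in an auxiliary space is classical [KPV1].

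Integrability gives rougher results for other notions of solution. Laurens [La] extends the KdV flow to $H^{-1}$ perturbations of suitable smooth backgrounds. Ouyang [O] proves uniqueness of Green solutions of KdV and defocusing mKdV.

On the torus, for $f(y)=\pm y^k$ with $k\ge3$, Gismondi, Ma, Pathak and Radu [GMPR] construct non-unique generalized solutions below $H^{1/2-1/k}$. They conjecture unconditional well-posedness for $s\ge\frac12-\frac1k$.

### New results

We assume
$$\Psi,\ \Psi_t,\ \Psi_{xxx}\in L^\infty,\qquad \Psi\in L^\infty_tC^\rho_x\ \text{ for some }\rho>s+1,\qquad R\in L^1_tH^s.\tag{H$_s$}$$
Here $C^\rho$ is the Hölder space, and the middle condition is automatic if $s<2$. For $s>\frac12$, (1.2) implies (H$_s$), because $\Psi_{xxx}=R-\Psi_t-f'(\Psi)\Psi_x$.

**Theorem 1.** Let $s\ge\frac14$ and $f\in C^{\lfloor s\rfloor+4}(\mathbb R)$, and assume (H$_s$). If $s\le\frac12$, assume also that for some real $p\ge4$,
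$$|f^{(4)}(y)|\le C(1+|y|)^{p-4}\qquad\text{and}\qquad s>\tfrac12-\tfrac2{p-1}.$$

**(a)** For every $B>0$ there is $T>0$ such that, whenever $\|u_0\|_{H^s}\le B$, (1.1) has a unique solution in the space $X_2\subset C([0,T];H^s)$ defined in Section 5. These solutions satisfy
$$\|u-\tilde u\|_{C([0,T];H^s)}\le C\|u_0-\tilde u_0\|_{H^s}.$$

**(b)** If $s>\frac12$, or if $\frac12-\frac1p\le s\le\frac12$, then two solutions in $L^\infty((0,T);H^s)$ with the same initial value coincide, for any $T\le1$.

**Corollary 2.**

1. Let $f$ be a polynomial of degree $k$ and assume (H$_s$). Then (1.1) is unconditionally locally well-posed in $H^s$ for $s\ge\frac12-\frac1k$ if $k\ge4$, and for $s\ge\frac14$ if $k\le3$.
2. For every $f\in C^4$, under (H$_{1/4}$), solutions are unique in $L^\infty_t(H^{1/4}\cap L^\infty)$.

Theorem 1 contains the main theorem of [P]. It removes analyticity, upgrades continuity to Lipschitz continuity, and goes below $s=\frac12$. Corollary 2 proves the real-line analogue of the conjecture of [GMPR] for every $k\ge4$. It also gives the endpoint $s=\frac14$ for the mKdV and Gardner equations with either sign. We do not treat the torus, or the range $\frac16\le s<\frac14$ for $k=3$.

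**Sharpness.** The thresholds cannot be lowered for this class of nonlinearities, even when $\Psi=0$.

- If $s<\frac12-\frac1p$, then $H^s\not\subset L^p_{\rm loc}$, so the nonlinearity is not defined on all of $L^\infty_tH^s$.
- For $s<\frac14$, uniform continuity of the solution map fails for mKdV [KPV2].
- For $0<s\le s_c:=\frac12-\frac2{p-1}$ and $f(y)=|y|^{p-1}y$, the Lipschitz bound fails by the solitary-wave argument of [BKPSV]. The waves of speeds $\lambda^2$ and $\lambda^2+1$ have $H^s$ norms $\sim\lambda^{s-s_c}$ and initial distance $O(\lambda^{s-s_c-2})$. At any fixed $t>0$ their distance is $\sim\lambda^{s-s_c}$ as $\lambda\to\infty$.

### Method

There are two main steps.

First, we put $f'(\Psi)\partial_x$ into the linear flow and prove Strichartz and bilinear estimates for that flow without loss. The dispersive estimate combines the vector field $x-3t\partial_x^2$ with Lax's commutator identity [Lx]. That identity is useful here although the equation is not integrable.

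Second, we prove a nonlinear estimate that is *linear* in the strong norm. Its constant depends only on weak norms, which are finite for every $L^\infty_tH^{1/2-1/p}$ solution. An absorption argument then puts every such solution in a space where the contraction estimate holds.

Several tools are borrowed. Variation norms and their step decomposition come from Koch and Tataru [KT]. The bilinear estimate uses an interaction functional in the manner of Planchon and Vega [PV]. The quadratic term is treated by a normal form [S], and the telescoping of the nonlinearity is Meyer's [M]. The initial bound on weak norms follows the idea of Koch and Tzvetkov [KTz]. A related absorption of a bilinear norm, on frequency-dependent time intervals, appears in [MT].

## 2. The linear flow

**Notation.** The letters $K,M,N$ denote dyadic numbers $\ge1$. Fix an even $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put
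$$P_{\le\lambda}=\varphi(D/\lambda),\qquad P_1=P_{\le1},\qquad P_N=P_{\le N}-P_{\le N/2}\quad(N\ge2),$$
and write $u_N=P_Nu$, $u_{\le N}=P_{\le N}u$. Let $\tilde P_1=P_{\le2}$ and $\tilde P_N=P_{\le2N}-P_{\le N/4}$ for $N\geq 2$, so that $\tilde P_NP_N=P_N$.

Mixed norms $L^aL^b$ mean $L^a([0,T];L^b(\mathbb R))$, and $\|v\|_*=\|v\|_{L^\infty L^2}$. Implicit constants never depend on $T\le1$ or on dyadic parameters.

Set $r=\lfloor s\rfloor+2$. Decreasing $\rho$, we may assume $r-1\le s+1<\rho<r$. Put
$$b=f'(\Psi),\qquad c=f''(\Psi),\qquad \kappa(N,K)=\min\{(K/N)^{\rho-1},\,N/K\}.$$
Then $b,c\in L^\infty_tC^\rho$, and $b_t,c_t,b_{xxx},c_{xx}$ are bounded. Define
$$\mathcal A=\partial_x^3+b\partial_x+\tfrac12b_x,\qquad L=\partial_t+\mathcal A,\qquad H=\partial_x^2+\tfrac23b.$$
The operator $\mathcal A$ is skew-symmetric. Direct computation gives
$$[L,H]=\tfrac23b_t+\tfrac16b_{xxx}+\tfrac23bb_x\in L^\infty,\qquad [L,x]=3H-b.\tag{2.1}$$

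If $b$ is smooth with bounded derivatives, the usual energy estimates give a propagator $S(t,\tau)$ for $Lv=0$. It is unitary on $L^2$ and preserves the Schwartz class.

In general, mollify $b$ in $(t,x)$. The above bounds on $b$ hold uniformly, and $b,b_x$ converge uniformly. By (2.1) the approximate propagators are uniformly bounded on $H^2$. By Duhamel's formula they therefore converge strongly on $L^2$, uniformly in $(t,\tau)$, to a unitary propagator $S$.

Write $\mathcal DF(t)=\int_0^tS(t,\tau)F(\tau)\,d\tau$. Passing to the limit gives two facts. For $g\in L^2$ and $F\in L^1L^2$, the function $S(t,0)g+\mathcal DF$ solves $Lv=F$ in distributions. For $v\in C_tH^3\cap W^{1,1}_tL^2$, we have $v=S(t,0)v(0)+\mathcal DLv$.

We will use the following $L^2$ operator bounds:
$$\|[\mathcal A,P_N]\|+\|[\mathcal A,\tilde P_N]\|\lesssim1,\qquad \|[\mathcal A,P_N]\tilde P_K\|+\|P_Nb_x\tilde P_K\|\lesssim\kappa(N,K).\tag{2.2}$$
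The first follows from Schur's test, since $b$ is Lipschitz. It implies the second when $K\sim N$. Otherwise only frequencies $\sim\max(N,K)$ of $b$ contribute, which gives the bound $\max(N,K)^{-\max(\rho-1,2)}\le\kappa(N,K)$.

A *free wave at frequency $N$* is a function $z=\tilde P_NS(t,0)g$ with $\|g\|_2\le1$. By (2.2),
$$\|z\|_*+\|Lz\|_*+N^{-1}\|(\partial_t+\partial_x^3)z\|_*\lesssim1.\tag{2.3}$$
A *test wave at frequency $N$* is $\zeta=N^{-1}\partial_xP_Nz$ for such a $z$. It is the convolution of $z$ with a kernel of bounded $L^1$ norm.

**Lemma 3.** A free wave $z$ at frequency $N$ satisfies $\|z\|_{L^4L^\infty}\lesssim N^{-1/4}$.

*Proof.* For $N=1$ use Bernstein's inequality. Let $N\ge2$, $\mathcal S=S(t_1,t_0)$ and $\ell=t_1-t_0\ne0$. By the $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality, it suffices to prove
$$\|\tilde P_N\mathcal S\tilde P_N\|_{L^1\to L^\infty}\lesssim\mu_0:=(|\ell|N)^{-1/2}.\tag{2.4}$$
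By approximation we may assume that $b$ is smooth. Note that $\mu_0\ge N^{-1/2}$.

For fixed $t_*$, (2.1) shows that
$$[L,\,x-3(t-t_*)H]=-b-3(t-t_*)[L,H]$$
is bounded on $L^2$. Apply Duhamel's formula with $t_*=t_0$ and with $t_*=t_1$. Since $H-\partial_x^2$ is bounded, we obtain the $L^2$ operator bounds
$$\big\|[x,\mathcal S]-3\ell\,\partial_x^2\mathcal S\big\|+\big\|[x,\mathcal S]-3\ell\,\mathcal S\partial_x^2\big\|\lesssim|\ell|.\tag{2.5}$$

Fix $x_0,y_0\in\mathbb R$. For real even $\alpha,\beta\in C_c^\infty$, put
$$\Lambda(\alpha,\beta)=\langle\mathcal S\beta(D)\delta_{y_0},\alpha(D)\delta_{x_0}\rangle,\qquad \Phi(\xi)=x_0-y_0+3\ell\xi^2.$$
Unitarity gives $|\Lambda(\alpha,\beta)|\lesssim\|\alpha\|_2\|\beta\|_2$. Next write
$$[x,\mathcal S]=(x_0-y_0)\mathcal S+(x-x_0)\mathcal S-\mathcal S(x-y_0).$$
Inserting this in (2.5) and using Plancherel gives
$$|\Lambda(\Phi\alpha,\beta)|+|\Lambda(\alpha,\Phi\beta)|\lesssim\|\alpha'\|_2\|\beta\|_2+\|\alpha\|_2\|\beta'\|_2+|\ell|\|\alpha\|_2\|\beta\|_2.\tag{2.6}$$

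Let $\chi$ be the symbol of $\tilde P_N$. We must show $|\Lambda(\chi,\chi)|\lesssim\mu_0$. If $\mu_0\ge N$, unitarity suffices, so let $\mu_0<N$.

If $|x_0-y_0|\ge100|\ell|N^2$, then $|\Phi|\gtrsim|\ell|N^2$ on $\operatorname{supp}\chi$. Taking $\alpha=\chi/\Phi$ and $\beta=\chi$ in (2.6) gives the bound $\mu_0^2/N+1/N\lesssim\mu_0$.

Otherwise, decompose $\chi=\sum_\mu\chi_\mu$ over $\mu=\mu_0,2\mu_0,\dots\lesssim N$, using a smooth dyadic partition in the variable $\Phi/(|\ell|N)$. Thus $|\Phi|\lesssim|\ell|N\mu$ on $\operatorname{supp}\chi_\mu$, and $|\Phi|\sim|\ell|N\mu$ there if $\mu>\mu_0$. Since $|\Phi'|\sim|\ell|N$ on $\operatorname{supp}\chi$,
$$\|\chi_\mu\|_2\lesssim\mu^{1/2},\qquad\|\chi_\mu'\|_2\lesssim\mu^{-1/2}.$$
For $\mu>\mu_0$ the function $|\ell|N\mu\,\chi_\mu/\Phi$ obeys the same bounds.

Unitarity gives $|\Lambda(\chi_{\mu_0},\chi_{\mu_0})|\lesssim\mu_0$. For $\mu\ge\nu$ and $\mu>\mu_0$, (2.6) gives
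$$|\Lambda(\chi_\mu,\chi_\nu)|+|\Lambda(\chi_\nu,\chi_\mu)|\lesssim\mu_0^2(\mu\nu)^{-1/2}+N^{-1}(\nu/\mu)^{1/2}.$$
The total is $O(\mu_0+N^{-1}\log N)=O(\mu_0)$. ∎

Write $w^h(t,x)=w(t,x+h)$.

**Lemma 4.** There is a dyadic $C_0\ge64$ such that free waves $z,w$ at frequencies $K,M$ with $K\ge C_0M$ satisfy
$$\sup_h\|zw^h\|_{L^2L^2}\lesssim K^{-1}.$$

*Proof.* We have $\partial_tz^2+\partial_xj_z=2zLz$, where $j_z=(z^2)_{xx}-3z_x^2+bz^2$, and likewise for $w$. Differentiate the bounded quantity
$$\iint_{y<x+h}z(t,x)^2w(t,y)^2\,dx\,dy$$
and integrate in time. By (2.3),
$$\iint\big(j_z(w^h)^2-z^2j_w^h\big)\,dx\,dt=O(1).$$
The terms containing $(z^2)_{xx}$ and $(w^2)_{xx}$ cancel. Hence, with all norms in $L^2L^2$,
$$\|z_xw^h\|^2\le\|zw_x^h\|^2+C\|zw^h\|^2+C.$$

Let $Q=\sup_h\|zw^h\|$, which is finite by Bernstein's inequality. By the frequency supports, $z=k*z_x$ and $w_x=k'*w$ with $\|k\|_1\lesssim K^{-1}$ and $\|k'\|_1\lesssim M$. Minkowski's inequality gives $K^2Q^2\le CM^2Q^2+C$. Take $C_0$ large. ∎

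From now on, $K\sim N$ means $C_0^{-2}\le K/N\le C_0^2$.

**Lemma 5.** Let $z_1,z_2,z_3$ be free or test waves at frequencies $\sim N$. For every interval $I\subset[0,T]$ and $0\le\eta\le\frac12$,
$$\Big|\int_I\!\int c\,z_1z_2z_3\,dx\,dt\Big|\lesssim N^{-1+3\eta}|I|^{1/2+\eta}.$$

*Proof.* Bernstein's inequality gives the bound $N^{1/2}|I|$, which suffices for bounded $N$. For large $N$ we prove the bound $N^{-5/2}+N^{-3/2}|I|$. The minimum of these two bounds is $\lesssim N^{-1+3\eta}|I|^{1/2+\eta}$.

Choose $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\chi(D/N)z_j=z_j$. For a small fixed $\varepsilon_0$, on the support of
$$\varphi\Big(\frac{\xi_1+\xi_2+\xi_3}{\varepsilon_0N}\Big)\prod_j\chi(\xi_j/N)\tag{2.7}$$
the function $\Omega=\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3+O(\varepsilon_0N^3)$ satisfies $|\Omega|\gtrsim N^3$.

Let $\mathcal T$ be the trilinear multiplier whose symbol is (2.7) divided by $i\Omega$. This symbol is $N^{-3}$ times a fixed test function of $\xi/N$. Hölder's and Bernstein's inequalities therefore give
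$$\|\mathcal T(g_1,g_2,g_3)\|_1\lesssim N^{-5/2}\prod_j\|g_j\|_2.$$
Using (2.3), we get
$$P_{\le\varepsilon_0N}(z_1z_2z_3)=\partial_t\mathcal T(z_1,z_2,z_3)+O_{L^\infty L^1}(N^{-3/2}).$$
Multiply by $c$ and integrate by parts in time, using $c_t\in L^\infty$. This contributes $O(N^{-5/2}+N^{-3/2}|I|)$. The remaining part of the integral is $O(N^{-3/2}|I|)$, because $\|(1-P_{\le\varepsilon_0N})c\|_\infty\lesssim N^{-2}$. ∎

## 3. Variation norms

Let $1\le q<2$ and $\eta=\frac1q-\frac12$. Let $V=V^q$ be the Banach space of $v\in C([0,T];L^2)$ with finite norm
$$\|v\|_V=\|v\|_*+\sup_{t_0<\dots<t_n}\Big(\sum_j\|S(0,t_{j+1})v(t_{j+1})-S(0,t_j)v(t_j)\|_2^q\Big)^{1/q}.$$
Clearly
$$\|\mathcal DF\|_V\le2\|F\|_{L^1L^2}.\tag{3.1}$$
Computing each increment by $L^2$ duality gives
$$\|\mathcal DP_N\partial_xG\|_V\le2N\sup_{\mathcal P}\Big(\sum_{I\in\mathcal P}\sup_\zeta\Big|\int_I\!\int G\zeta\Big|^q\Big)^{1/q},\tag{3.2}$$
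where $\mathcal P$ ranges over partitions of $[0,T]$ and $\zeta$ over test waves at frequency $N$.

**Lemma 6.** Let $v=\tilde P_Kv$ and $w=\tilde P_Mw$ belong to $V$, and put
$$\{v,w\}=\|v\|_V\|w\|_*+\|v\|_*\|w\|_V.$$
Then
$$\|v\|_{L^4L^\infty}\lesssim K^{-1/4}\|v\|_*^{1-q/4}\|v\|_V^{q/4}\le K^{-1/4}\|v\|_*^{1/2}\|v\|_V^{1/2},\tag{3.3}$$
$$\sup_h\|vw^h\|_{L^2L^2}\lesssim K^{-1}\{v,w\}\qquad(K\ge C_0M),\tag{3.4}$$
$$\|\mathcal DP_N\partial_x(cvw)\|_V\lesssim T^{1/2}N^{3\eta}\{v,w\}\qquad(K,M\sim N),\tag{3.5}$$
and, for any $m\in L^2L^2$,
$$\|\mathcal DP_N\partial_x(mv)\|_V\lesssim T^\eta\frac NKK^{3\eta}\|m\|_{L^2L^2}\|v\|_V\qquad(K\ge C_0N).\tag{3.6}$$

*Proof.* Let $a=\|v\|_*>0$ and $A=\|v\|_V\ge a$. For $j\ge0$, stop each time $S(0,t)v(t)$ has moved a distance $2^{-j}a$ from its value at the previous stop. This gives a step function within $2^{-j}a$ of $S(0,t)v(t)$, with at most $1+(2^jA/a)^q$ steps.

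Take differences of successive approximations and apply $\tilde P_KS(t,0)$. We obtain $v=\sum_jv^{(j)}$ in $L^\infty L^2$. Here $v^{(j)}$ equals $C2^{-j}a$ times a free wave on each of $n_j\lesssim(2^jA/a)^q$ intervals. Decompose $w$ in the same way, with parameters $a',A',n_k'$.

Lemma 3 gives $\|v\|_{L^4L^\infty}\lesssim K^{-1/4}\sum_j2^{-j}a\,n_j^{1/4}$, which proves (3.3).

The common refinement of the partitions for $v^{(j)}$ and $w^{(k)}$ has at most $n_j+n_k'$ intervals. Since $q<2$,
$$\sum_{j,k}2^{-j-k}aa'(n_j+n_k')^{1/2}\lesssim aa'\big((A/a)^{q/2}+(A'/a')^{q/2}\big)\le\{v,w\}.\tag{3.7}$$
Together with Lemma 4, this proves (3.4).

If $I$ is divided into $n$ intervals $I_i$, then $\sum_i|I_i|^{1/q}\le n^{1/2}|I|^{1/q}$. So Lemma 5 and (3.7) give
$$\Big|\int_I\!\int cvw\zeta\Big|\lesssim N^{-1+3\eta}|I|^{1/q}\{v,w\}.$$
Now (3.2) proves (3.5).

Finally, let $K\ge C_0N$. Lemma 4 and the decomposition of $v$ give $\|v\zeta\|_{L^2(I\times\mathbb R)}\lesssim K^{-1}A$. Bernstein's inequality bounds the same norm by $C|I|^{1/2}K^{1/2}A$. A geometric mean yields
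$$\Big|\int_I\!\int mv\zeta\Big|\lesssim K^{-1+3\eta}|I|^\eta\|m\|_{L^2(I\times\mathbb R)}A.$$
Then (3.2) and Hölder's inequality with $\frac1q=\frac12+\eta$ prove (3.6). ∎

## 4. The nonlinear estimate

In this section we assume
$$s\ge\tfrac14,\qquad p\ge r+2,\qquad|f^{(j)}(y)|\lesssim(1+|y|)^{p-j}\quad(0\le j\le r+2).\tag{4.1}$$
For $s\le\frac12$ this is the growth hypothesis of Theorem 1. For $s>\frac12$ we will arrange it by truncation. Put $\sigma=\frac12-s$, and fix $d\le3$ such that
$$4\sigma<d,\qquad2(p-1)\sigma<d+1.\tag{4.2}$$

**Proposition 7.** There are $\varepsilon\in(0,\frac18)$ and $\theta>0$, depending only on $s,p,d$, such that the following holds with $\frac1q=\frac12+\frac\varepsilon3$.

Let $\mathbf u=(u,w)$, and write $a_M=\|\mathbf u_M\|_*$ and $A_M=\|\mathbf u_M\|_V$. Suppose that each $A_M$ is finite and that
$$a_M\le BM^{-s},\qquad\|\mathbf u_M\|_{L^4L^\infty}\le BM^{\sigma-d/4}.\tag{4.3}$$
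Then $(f'(\Psi+u)-b)w\in L^1L^1$, and
$$\big\|\mathcal DP_N\partial_x\big[(f'(\Psi+u)-b)w\big]\big\|_V\le C_BT^\theta\sum_K\kappa(N,K)W_K,\tag{4.4}$$
where
$$W_K=A_K+a_K\sum_{M\le K}M^{s-\varepsilon}A_M.$$

The constant $C_B$ does not depend on the $A_M$. This is the property that gives unconditional uniqueness.

*Proof.* Constants may depend on $B$. Define the pointwise majorants
$$U_K=\sum_{j=0}^rK^{-j}|\partial_x^j\mathbf u_K|,\qquad\Sigma_K=\sum_{M\le K}U_M,\qquad E_K=U_K+KU_K\big(\Sigma_K^2+\Sigma_K^{p-1}\big).$$
Each $K^{-j}\partial_x^j\mathbf u_K$ is the convolution of $\mathbf u_K$ with a kernel of bounded $L^1$ norm. Hence the bounds (3.3), (3.4) and (4.3) for $\mathbf u_K$ also hold for $U_K$.

We use two elementary inequalities. The first is Hölder's inequality, in the form $(\sum_MU_M)^\nu\lesssim\sum_MM^\varepsilon U_M^\nu$ for $\nu\ge1$. The second is
$$\Sigma_N^\nu\prod_{l=1}^j\Big(\sum_{K\le N}K^{k_l}U_K\Big)\lesssim\sum_{K\le N}K^{k_1+\dots+k_j}U_K\Sigma_K^{\nu+j-1}\qquad(\nu,k_l\ge0,\ j\ge1).\tag{4.5}$$
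To prove (4.5), telescope its left side in $N$, and use
$$\Sigma_K^\nu-\Sigma_{K/2}^\nu\lesssim U_K\Sigma_K^{\nu-1},\qquad\sum_{M\le K}M^kU_M\le K^k\Sigma_K.$$

**Step 1: choice of $\varepsilon$ and $\theta$.** Let $\lambda_M(t)=\|U_M(t)\|_\infty$. By (4.3) and Bernstein's inequality, $\|\lambda_M\|_{L^\infty_t}\lesssim M^\sigma$ and $\|\lambda_M\|_{L^4_t}\lesssim M^{\sigma-d/4}$. Hence for $k>0$,
$$\|\lambda_M^k\|_{L^2_t}\lesssim\min\big\{M^{k\sigma-d\min(k,2)/4},\ T^{1/2}M^{k\sigma}\big\}.$$
By (4.2), the first exponent is negative if $k\le2$. It is strictly less than $s$ for $k=p-2$. It is strictly less than $2s-\frac12$ for $k=p-3$, where we use $s\ge\frac14$ if $p-3<2$.

A geometric mean of the two bounds therefore gives, for small $\varepsilon,\theta>0$ and both $\nu\in\{2,p-1\}$,
$$\|\lambda_M^{\nu-1}\|_{L^2_t}\lesssim T^\theta M^{s-2\varepsilon},\qquad\|\lambda_M^{\nu-2}\|_{L^2_t}\lesssim T^\theta M^{2s-1/2}.\tag{4.6}$$
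For $\nu=2$ the second bound holds simply because $s\ge\frac14$. We take $\varepsilon<\frac18$ and $\theta\le\eta=\varepsilon/3$.

It follows that $\Sigma_\infty\in L^\infty L^2$ and
$$\|\Sigma_\infty^p\|_{L^1L^1}\lesssim\sum_MM^\varepsilon\|\lambda_M^{p-2}\|_{L^2_t}a_M^2<\infty.$$
Since $|(f'(\Psi+u)-b)w|\lesssim\Sigma_\infty^2+\Sigma_\infty^p$, the integrability claim follows.

**Step 2: the majorant $E_K$.** We claim that
$$\|E_K\|_{L^1L^2}\lesssim T^\theta\sum_{K/C_0<M\le K}W_M.\tag{4.7}$$
The term $U_K$ contributes $O(Ta_K)$. For $\nu\in\{2,p-1\}$,
$$U_K\Sigma_K^\nu\lesssim\sum_{M\le K/C_0}M^\varepsilon U_KU_M^\nu+\sum_{K/C_0<M\le K}U_M^{\nu+1}.$$
For the first sum, (3.4) and (4.6) give
$$KM^\varepsilon\|U_KU_M^\nu\|_{L^1L^2}\le KM^\varepsilon\|\lambda_M^{\nu-1}\|_{L^2_t}\|U_KU_M\|_{L^2L^2}\lesssim T^\theta M^{s-\varepsilon}(A_Ka_M+a_KA_M).$$
Summing in $M$ gives $O(T^\theta W_K)$. For the second sum, (3.3) and (4.6) give
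$$K\|U_M^{\nu+1}\|_{L^1L^2}\lesssim M\|\lambda_M^{\nu-2}\|_{L^2_t}\|\lambda_M\|_{L^4_t}^2a_M\lesssim T^\theta M^{2s}a_M^2A_M\lesssim T^\theta A_M.$$
This proves (4.7). Consequently $\sum_K\kappa(N,K)\|E_K\|_{L^1L^2}$ is bounded by the right side of (4.4).

**Step 3: splitting the nonlinearity.** Write
$$(f'(\Psi+u)-b)w=cuw+F(\Psi,\mathbf u),$$
where, for $\mathbf y=(y_1,y_2)$,
$$F(\psi,\mathbf y)=\big(f'(\psi+y_1)-f'(\psi)-f''(\psi)y_1\big)y_2.$$
Then $F\in C^r$. For bounded $\psi$ and $i+j\le r$, Taylor's formula and (4.1) give
$$|\partial_\psi^i\nabla_{\mathbf y}^jF|\lesssim|\mathbf y|^{p-j}+\begin{cases}|\mathbf y|^{(3-j)_+},&i=0,\\|\mathbf y|^{(2-j)_+},&i\ge1.\end{cases}\tag{4.8}$$
Put $F^K=F(\Psi_{\le K},\mathbf u_{\le K})$ and $N'=C_0N$. By Step 1 and dominated convergence,
$$F(\Psi,\mathbf u)=F^{N'}+\sum_{K>N'}(F^K-F^{K/2})\quad\text{in }L^1L^1.$$
Since $\mathcal DP_N\partial_x$ is bounded from $L^1L^1$ to $V$, we may estimate term by term.

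**Step 4: the term $F^{N'}$.** By the chain rule, $\partial_x^rF^{N'}$ is a finite sum of terms
$$(\partial_\psi^i\nabla_{\mathbf y}^jF)\prod_{l=1}^i\partial_x^{n_l}\Psi_{\le N'}\prod_{l=1}^j\partial_x^{k_l}\mathbf u_{\le N'},\qquad n_l,k_l\ge1,\quad\sum n_l+\sum k_l=r.$$
The derivatives of $\Psi_{\le N'}$ of order at most $r-1$ are bounded, and the one of order $r$ is $O(N^{r-\rho})$. We apply (4.8) and (4.5) in three cases, with sums over $K\le N'$.

- If $i=0$, the term is $\lesssim\sum K^rU_K(\Sigma_K^2+\Sigma_K^{p-1})$, because $2\le(3-j)_++j-1\le p-1$.
- If $i,j\ge1$, then $\sum k_l\le r-1$, and the term is $\lesssim\sum K^{r-1}U_K(1+\Sigma_K^{p-1})$.
- If $j=0$, the term is $\lesssim N^{r-\rho}(\Sigma_{N'}^2+\Sigma_{N'}^p)\lesssim N^{r-\rho}\sum E_K$.

Thus
$$N^{1-r}|\partial_x^rF^{N'}|\lesssim\sum_{K\le N'}\big((K/N)^{r-1}+N^{1-\rho}\big)E_K\lesssim\sum_K\kappa(N,K)E_K.$$
For $N\ge2$ we have $\|P_N\partial_xg\|_2\lesssim N^{1-r}\|\partial_x^rg\|_2$, so (3.1) and Step 2 give the required bound. For $N=1$ use $|F^{N'}|\lesssim\sum_{K\le N'}E_K$ instead.

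**Step 5: the terms with $K>N'$.** We have
$$F^K-F^{K/2}=\mathbf m_K\cdot\mathbf u_K+n_K\Psi_K,$$
where
$$(n_K,\mathbf m_K)=\int_0^1(\partial_\psi F,\nabla_{\mathbf y}F)\big(\Psi_{\le K/2}+\tau\Psi_K,\ \mathbf u_{\le K/2}+\tau\mathbf u_K\big)\,d\tau.$$

By (4.8) and (4.5), $|n_K\Psi_K|\lesssim K^{-\rho}\sum_{M\le K}E_M$. By (3.1), the total contribution of these terms is
$$\lesssim\sum_MN\max(N,M)^{-\rho}\|E_M\|_{L^1L^2}\le\sum_M\kappa(N,M)\|E_M\|_{L^1L^2}.$$

For $\mathbf m_K$, (4.8) and (4.5) give
$$|\partial_x\mathbf m_K|\lesssim(1+\Sigma_K^{p-2})\sum_{M\le K}MU_M\lesssim\sum_{M\le K}MU_M(1+\Sigma_M^{p-2}).$$
By Hölder's inequality and (4.6), $\|1+\Sigma_M^{p-2}\|_{L^2L^\infty}\lesssim M^{s-\varepsilon}$. Since $\|U_M\|_*\lesssim M^{-s}$, we obtain $\|\partial_x\mathbf m_K\|_{L^2L^2}\lesssim K^{1-\varepsilon}$.

By the frequency supports, we may replace $\mathbf m_K$ in $P_N(\mathbf m_K\cdot\mathbf u_K)$ by $(1-P_{\le K/16})\mathbf m_K$. This function has $L^2L^2$ norm $O(K^{-\varepsilon})$. As $3\eta=\varepsilon$, (3.6) gives
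$$\|\mathcal DP_N\partial_x(\mathbf m_K\cdot\mathbf u_K)\|_V\lesssim T^\eta(N/K)A_K\le T^\theta\kappa(N,K)W_K.$$

**Step 6: the quadratic term.** Expand $cuw=\sum_{K,M}c\,u_Kw_M$ in $L^1L^1$. By symmetry it suffices to treat $M\le K$. There are four cases.

*(i) $K\le N/C_0$.* Only frequencies $\gtrsim N$ of $c$ contribute. By (3.1), the sum over $M\le K$ contributes
$$\lesssim N^{1-\rho}\|U_K\Sigma_K\|_{L^1L^2}\lesssim\kappa(N,K)\|E_K\|_{L^1L^2}.$$

*(ii) $K>N/C_0$ and $M\le K/C_0$.* By (3.1) and (3.4), the sum over $M$ contributes
$$\lesssim T^{1/2}\frac NK\sum_{M\le K}(A_Ka_M+a_KA_M)\lesssim T^{1/2}\kappa(N,K)W_K.$$

*(iii) $K\ge C_0N$ and $M>K/C_0$.* Apply (3.6) with $m=cw_M$. Since $\|m\|_{L^2L^2}\lesssim K^{-s}\le K^{-3\eta}$, the contribution is $\lesssim T^\eta\kappa(N,K)A_K$.

*(iv) $N/C_0<K<C_0N$ and $M>K/C_0$.* By (3.5), the contribution is
$$\lesssim T^{1/2}N^{3\eta}(A_Ka_M+a_KA_M)\lesssim T^{1/2}(A_K+A_M).$$

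Summing these bounds proves (4.4). ∎

## 5. Proof of the main results

Put
$$G(u)=f(\Psi+u)-f(\Psi)-bu,\qquad\mathcal N(u)=\tfrac12b_xu+\partial_xG(u).$$
Equation (1.1) then reads
$$Lu=-\mathcal N(u)-R.\tag{5.1}$$

Assume (4.1) for now. Fix any $d\le3$ satisfying (4.2), and take the corresponding $q$ from Proposition 7. For $\gamma\in\{2,\infty\}$, let $X_\gamma$ be the Banach space with norm
$$\|u\|_{X_\gamma}=\big\|N^s\|u_N\|_V\big\|_{\ell^\gamma_N}.$$
Then $X_2\subset C([0,T];H^s)$.

We use the truncated weights
$$\omega_N=N^s\min\{1,(N_0/N)^{s+9/10}\},\qquad1\le N_0\le\infty.$$
They satisfy $\omega_N/\omega_K\le(N/K)^s$ for $K\le N$, and $\omega_N/\omega_K\le(K/N)^{9/10}$ for $K\ge N$. Since $\rho-1>s$, Schur's test gives
$$\Big\|\omega_N\sum_K\kappa(N,K)y_K\Big\|_{\ell^\gamma}\lesssim\|\omega_Ny_N\|_{\ell^\gamma}\quad\text{uniformly in }N_0.\tag{5.2}$$

### Linear and difference estimates

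Suppose that $v\in C([0,T];L^2)$ solves $Lv=\mathcal F$, with $P_N\mathcal F\in L^1L^2$ for all $N$. Then $Lv_N=P_N\mathcal F+[\mathcal A,P_N]v$. By (2.2),
$$\|v_N\|_V\le\|v_N(0)\|_2+\|\mathcal DP_N\mathcal F\|_V+CT\sum_K\kappa(N,K)\|v_K\|_*.\tag{5.3}$$
The sequence $\|v_N\|_*$ is bounded, so its weighted $\ell^\gamma$ norm is finite when $N_0<\infty$. For small $T$, use (5.2) and (5.3) to bound that norm by absorption. Let $N_0\to\infty$ and insert the result in (5.3). This gives
$$\|v\|_{X_\gamma}\le2\big\|N^s\big(\|v_N(0)\|_2+\|\mathcal DP_N\mathcal F\|_V\big)\big\|_{\ell^\gamma}.\tag{5.4}$$

Next let $\|u\|_{X_\gamma},\|\tilde u\|_{X_\gamma}\le B_1$, and suppose $w=u-\tilde u\ne0$. We have
$$G(u)-G(\tilde u)=\int_0^1\big(f'(\Psi+\tilde u+\tau w)-b\big)w\,d\tau.$$
Apply Proposition 7 to the pair $(\tilde u+\tau w,\ w/\|w\|_{X_\gamma})$. Condition (4.3) holds by (3.3), because $-s-\frac14=\sigma-\frac34$ and $d\le3$. Moreover $W_K\le C_{B_1}A_K$. Using (5.2), and (2.2) for the term $b_xw$, we obtain
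$$\big\|N^s\|\mathcal DP_N(\mathcal N(u)-\mathcal N(\tilde u))\|_V\big\|_{\ell^\gamma}\le C_{B_1}T^\theta\|u-\tilde u\|_{X_\gamma}.\tag{5.5}$$

By (5.4) and (5.5), two solutions in $X_\gamma$ with the same initial value agree on a short interval whose length depends only on their norms. All our estimates are uniform in the initial time, and restriction to a subinterval does not increase the norms. Iterating, we conclude that **solutions are unique in $X_2$ and in $X_\infty$.**

### Proof of Theorem 1(a)

Take $d=3$. Then (4.2) holds, because $s\ge\frac14$ and $s>\frac12-\frac2{p-1}$. For $u\in X_2$ define
$$\Gamma u=S(t,0)u_0-\mathcal DR-\sum_N\mathcal DP_N\mathcal N(u).$$
Since $\mathcal N(0)=0$ and $s>0$, (5.5) shows that the series converges in $C([0,T];L^2)$. Hence $L\Gamma u=-\mathcal N(u)-R$ in distributions.

On the ball of radius $B_1$ in $X_2$, (5.4) and (5.5) give
$$\|\Gamma u\|_{X_2}\le C_s\big(\|u_0\|_{H^s}+\|R\|_{L^1H^s}\big)+C_{B_1}T^\theta\|u\|_{X_2},$$
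$$\|\Gamma u-\Gamma\tilde u\|_{X_2}\le C_{B_1}T^\theta\|u-\tilde u\|_{X_2},$$
where $C_s$ depends only on $s$. Take $B_1=2C_s(B+\|R\|_{L^1H^s})$ and then $T$ small. Then $\Gamma$ is a contraction on this ball, and its fixed point solves (5.1). Applying (5.4) and (5.5) to the difference of two solutions gives the Lipschitz bound. This proves (a) under (4.1), and so for $s\le\frac12$.

If $s>\frac12$, then $\|u\|_{L^\infty L^\infty}\le C_s'\|u\|_{X_2}$. Multiply $f$ by a smooth compactly supported cutoff equal to $1$ on
$$|y|\le\|\Psi\|_\infty+C_s'B_1+1.$$
This does not change $b$, $c$, $R$ or $B_1$. The new function satisfies (4.1) with $p=r+2$. The solutions just constructed stay in the region where $f$ is unchanged, so they solve (1.1). Their uniqueness follows from part (b). ∎

### Proof of Theorem 1(b)

We first reduce to the case in which (4.1) holds with $s=\frac12-\frac1p$. If $s\le\frac12$, simply lower $s$. If $s>\frac12$, the two given solutions are bounded. We then truncate $f$ outside the relevant range and take $p=4$, $s=\frac14$.

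Now $\sigma=\frac1p$. Choose $d=1+\frac1p$. Then (4.2) reads
$$\tfrac4p<1+\tfrac1p,\qquad2-\tfrac2p<2+\tfrac1p,$$
and both inequalities hold for $p\ge4$.

Let $u$ be any solution with $\|u\|_{L^\infty H^s}\le B$. We show that $u\in X_\infty$ on an interval whose length depends only on $B$, $f$ and $\Psi$. Constants below depend only on these quantities.

*Weak bounds.* Since $H^s\subset L^2\cap L^p$ and $|G(u)|\lesssim u^2+|u|^p$, we have $\|G(u)\|_{L^\infty L^1}\lesssim1$. Equation (5.1), Bernstein's inequality and (2.2) give $\|Lu_N\|_{L^1L^2}\lesssim N^{3/2}$. Thus each $u_N$ is continuous in $L^2$, and so is $u$. Moreover,
$$\|u_N\|_*\lesssim N^{-s},\qquad\|u_N\|_{V^1}\lesssim N^{3/2}.$$
Applying (3.3) with variation exponent $1$ gives
$$\|u_N\|_{L^4L^\infty}\lesssim N^{-1/4-3s/4+3/8}=N^{\sigma-d/4}.$$
So $u$ satisfies (4.3).

Return to the exponent $q$ of Proposition 7, for which $\frac1q<\frac{13}{24}$. We have the crude bound
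$$A_N:=\|u_N\|_V\lesssim\|u_N\|_{V^1}^{1/q}\|u_N\|_*^{1-1/q}\lesssim N^{13/16}.\tag{5.6}$$

*Absorption.* Write $G(u)=\int_0^1(f'(\Psi+\tau u)-b)u\,d\tau$, and apply Proposition 7 to $(\tau u,u)$. Together with (5.3) and (2.2), this gives
$$A_N\le CN^{-s}+CT^\theta\sum_K\kappa(N,K)\Big(A_K+K^{-s}\sum_{M\le K}M^{s-\varepsilon}A_M\Big).\tag{5.7}$$
For $N_0<\infty$ put $Z=\sup_N\omega_NA_N$. It is finite by (5.6), since $\frac{13}{16}<\frac9{10}$. The sequence $\omega_KK^{-s}$ is nonincreasing, so
$$\omega_KK^{-s}\sum_{M\le K}M^{s-\varepsilon}A_M\le\sum_{M\le K}M^{-\varepsilon}\omega_MA_M\lesssim Z.$$
Hence (5.2) and (5.7) give $Z\le C+CT^\theta Z$, with $C$ independent of $N_0$. Restrict to an interval with $CT^\theta\le\frac12$ and let $N_0\to\infty$. We obtain $\|u\|_{X_\infty}\le2C$.

By uniqueness in $X_\infty$, two solutions with the same initial value agree on this interval. By weak continuity, the $H^s$ bound holds at every time. We may therefore repeat the argument with the same time step until the whole interval is covered. ∎

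### Proof of Corollary 2

For part 1, take $p=\max(k,4)$ in Theorem 1 and note that $\frac12-\frac1p>\frac12-\frac2{p-1}$.

For part 2, truncate $f$ outside an interval containing the ranges of $\Psi$, $\Psi+u$ and $\Psi+\tilde u$. Then apply Theorem 1(b) with $p=4$ and $s=\frac14$. ∎
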